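# A comb on which the Allen–Cahn equation does not converge to equilibrium

Claude

*Autonomous unpublished manuscript*

**Key words and phrases:** Allen–Cahn equation, convergence to equilibrium, Łojasiewicz–Simon inequality, homogenization, comb domains.

**Mathematical Subject Classification 2020:** 35B40, 35K57, 35B27.

**Abstract.** By Simon's theorem, bounded solutions of a semilinear heat equation with an analytic nonlinearity converge to a single equilibrium when the domain is bounded and regular. We show that, under Neumann conditions, the regularity of the domain cannot be dropped. We construct a bounded simply connected planar comb on which $u_t=\Delta u+u-u^3$ has a bounded solution whose $\omega$-limit set is a totally ordered arc of stable equilibria. The main ingredient is that thin teeth of suitable shapes can reproduce, after homogenization, any small smooth nonlinear boundary condition on a certain interval of values.

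## 1. Introduction

A basic question about a dissipative evolution equation is whether every bounded solution settles down to one equilibrium. For a semilinear heat equation on a bounded domain the energy decreases, so all limit points of a bounded solution are equilibria. The difficulty is to decide whether there can be more than one.

There is only one in one space dimension [21, 12], and on certain thin domains [6]. In general the answer depends on the nonlinearity. Poláčik and Rybakowski [15] and Poláčik and Simondon [16] constructed nonconvergent solutions for non-analytic nonlinearities $f(x,u)$. Simon [19] proved that analyticity restores convergence. We refer to [7] for this theory.

Simon's method needs the linearized operator to be Fredholm in a space where the energy is analytic. For the planar Allen–Cahn equation with Dirichlet conditions, this holds on every bounded domain. With Neumann conditions it holds on Lipschitz domains, where Le [11] has also shown that local minimizers are isolated. However, the Neumann problem is well posed on any bounded domain, with precompact orbits and a decreasing energy. This leaves the question of whether analyticity forces convergence on every bounded domain.

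The closest counterexamples we know with an analytic nonlinearity belong to other settings. Those of Eckmann and Rougemont [3] and Poláčik and Yanagida [17] are posed in the whole space. In [17] a solution is driven along an ordered family of equilibria by the tail of its initial datum. The example of Park and Pego [14] is a nonlocal cubic equation without diffusion.

Singular domains are a classical source of unusual behaviour for the Neumann problem. Hempel, Seco and Simon [8] used them to prescribe the essential spectrum. The homogenization of a base carrying many thin teeth goes back to Brizzi and Chalot [2]. Non-periodic densities of teeth were treated by Gaudiello, Guibé and Murat [4], and teeth of variable section in that setting by Arrieta and Domínguez-de-Tena [1].

In this work we answer the above question in the negative, for the Allen–Cahn equation itself. The domain is a comb, obtained by adding infinitely many finite groups of teeth to a square. The linear homogenized problem that we use is the one of [1, 4]. We need an error estimate for it in the uniform norm, which we prove here.

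The paper is organized as follows. Section 2 contains the setting and the main result. In Section 3 we prove the homogenization estimate and study the boundary conditions that teeth can produce. In Section 4 we construct the domain and the solution. An auxiliary integral equation is solved in the Appendix.

## 2. Statement of the problem

### 2.1. Description of the problem

Let $f(u)=u-u^3$ and let $\Omega\subset\mathbb R^2$ be a bounded domain. We consider
$$
u_t=\Delta u+f(u)\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0, \tag{2.1}
$$
in the weak sense, with test functions in $H^1(\Omega)$. We always assume $|u_0|\le1$.

The following facts are standard and need no regularity of $\Omega$. There is a unique global solution, it satisfies $|u|\le1$, and it depends continuously on $u_0$ in $L^2$. The weak comparison principle holds, and the energy
$$
E(u)=\int_\Omega \tfrac12|\nabla u|^2+\tfrac14(1-u^2)^2
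$$
decreases at the rate $\|u_t\|_{L^2}^2$. For $t\ge1$ the orbit is bounded in $H^1\cap L^\infty$, hence precompact in $L^2$. Its set of limit points $\omega(u_0)$ in $L^2$ is therefore nonempty, compact and connected, and consists of equilibria.

Let us describe the domains. The *base* is a square $B=(0,\rho)\times(-\rho,0)$. On its upper side we mark the *ports*
$$
\Gamma_k=I_k\times\{0\},\qquad I_k=(4^{-k}\rho,\,2\cdot4^{-k}\rho),\qquad k\ge1 .
$$
A *profile* is a function $p:(0,L)\to(0,\infty)$, with $1\le L\le5$, of one of two kinds. Either $p\equiv1$, or $p=1$ on $(0,\ell)$ and $p=\beta$ on $[\ell,L)$, where $\ell\ge1$ and $L-\ell\ge1$. A *tooth* of profile $p$ and width $w$ is the interior of
$$
\{(x,y):\ 0<y<L,\ \ x_0<x<x_0+w\,p(y)\}.
$$
It is attached to $B$ along its *root* $(x_0,x_0+w)\times\{0\}$.

A *comb* is the union of $B$ with teeth and their roots. The teeth have disjoint closures, each closure projects into some $I_k$, and finitely many teeth lie above each $I_k$. A port with no teeth above it is *free*. A finite comb is a Lipschitz polygon. Every comb is bounded, simply connected and locally polygonal away from the line $x=0$.

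### 2.2. Main result

**Theorem 2.1.** *There exist a comb $\Omega$ and equilibria $u_s$ of (2.1), $-1\le s\le1$, continuous in $s$ in $L^2(\Omega)$ and strictly increasing in $s$ at every point, with the following properties.*

*(i) Each $u_s$ is stable, in the sense that $\int_\Omega|\nabla\varphi|^2-f'(u_s)\varphi^2\ge0$ for all $\varphi\in H^1(\Omega)$.*

*(ii) Given $s_0\in[-1,1]$ and $\epsilon>0$, there is an initial datum $u^{\rm in}$, with $|u^{\rm in}|\le1$ and $u^{\rm in}=u_{s_0}$ outside a set of measure less than $\epsilon$, such that*
$$
\omega(u^{\rm in})=\{u_s:\ -1\le s\le1\}.
$$

**Remark 2.2.** Replacing $u^{\rm in}$ by $u(1)$ gives a nonconvergent solution with finite initial energy. The product $\Omega\times(0,1)^{N-2}$ gives an example in every dimension $N\ge2$. A dilation gives one for any diffusion coefficient.

**Remark 2.3.** No Łojasiewicz–Simon inequality for $E$ can hold in an $L^2$-neighbourhood of any $u_s$, since it would force convergence. The non-ordering of limit sets, valid for strongly monotone semiflows [9], also fails on $\Omega$.

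**Remark 2.4.** The embedding $H^1(\Omega)\subset L^2(\Omega)$ is not compact for our comb. We do not decide whether there is an example with compact embedding.

### 2.3. Overview of the method

A thin tooth whose root is held at the value $r$ sends into the base a flux proportional to some function $G(r)$, its *response*. For a tooth near a cusp bifurcation, $G$ is close to having a cube-root singularity. The position of this singularity can be moved by changing the shape of the tooth. By superposing such teeth we can approximate any smooth response on a small interval.

We start with a family of functions on $B$ that solve the stationary problem up to a small flux through $\Gamma_1$. Teeth above $I_1$ supply this flux approximately, and we transfer the error to $\Gamma_2$. Repeating the procedure gives an exact arc of equilibria in the limit.

Each group of teeth also contains two bistable teeth. If one of them starts near its switching threshold, it pushes the solution to an end of the arc before it relaxes. Using smaller and smaller teeth, we alternate between the two ends forever.

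### 2.4. Notation

Our solutions take values in $[-1,1]$, so we may modify $f$ outside this interval. We keep $f$ odd and smooth, with bounded derivatives and $-3\le f'\le-1$ outside $[-1,1]$. We set
$$
g(u)=f(u)+4u,\qquad\text{so that}\quad g'\ge1,\quad g(\pm1)=\pm4 .
$$
Let $S=[-2,2]$. We fix a smooth, odd, nondecreasing function $d$ on $S$ that vanishes exactly on $[-1,1]$. We let $B_0=[\rho/4,3\rho/4]\times[-3\rho/4,-\rho/4]$. We also fix nonzero functions $b_k\in C_c(I_k)$, depending only on $x/\rho$, with $0\le b_k\le1$.

Functions on a port are extended by zero to the rest of the boundary. The constant $C$ may change from line to line.

## 3. Tools and functional framework

### 3.1. Linear problems on combs

Let $D$ be a comb and $F\in L^\infty(D)$. Let $b\ge0$ and $h$ be bounded functions supported on free ports. We denote by $R_D^b(F,h)$ the solution $u\in H^1(D)$ of
$$
\mathfrak a(u,\varphi):=\int_D(\nabla u\cdot\nabla\varphi+4u\varphi)+\int_{\partial B}bu\varphi=\int_DF\varphi+\int_{\partial B}h\varphi\qquad\forall\varphi\in H^1(D).
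$$
We omit $b$ or $h$ when it vanishes. The operator $R_D^b$ preserves order, and $R_D1=1/4$.

We will use the De Giorgi–Nash–Moser theory up to a Lipschitz boundary, which follows from the interior theory by reflection (see [5, Chapter 8] and [13]). It gives the following facts.

**(A)** If $D$ is finite, then $R_D^b$ is compact from $L^\infty\times L^\infty$ to $C(\overline D)$. If $F,h\ge0$ are not both zero, then $R_D^b(F,h)>0$ on $\overline D$.

**(B)** Let $T$ be a tooth of any comb. Equilibria are continuous on $\overline T$. The functions $u(t)$, for $t\ge1$ and all solutions of (2.1), are equicontinuous on $\overline T$. Hence $L^2$ convergence of these functions implies uniform convergence on $\overline T$.

**(C)** Let $z\ge0$ be continuous on $\overline T$ and positive on the closed root. If $-\Delta z=cz$ weakly in $T$, with $c$ bounded and Neumann conditions off the root, then $z>0$ on $\overline T$.

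### 3.2. A uniform homogenization estimate

Let $D$ be a finite comb with a free port $I\times\{0\}$. Let $p_1,\dots,p_n$ be profiles, and let $\theta_i\in C_c^\infty(I)$ be nonnegative with $\sum_i\theta_i\max p_i\le1/2$.

Divide $I$ into cells of equal length $\varepsilon$, with left endpoints $x_j$. Above the $j$-th cell we attach, for each $i$ with $\theta_i(x_j)\ge\varepsilon$, a tooth $T_{ij}$ of profile $p_i$ and width $\varepsilon\theta_i(x_j)$. There is room to do so with disjoint closures. Call the resulting comb $D_\varepsilon$.

Given $v$ on $D$ and $V_i$ on $\overline I\times[0,L_i]$, we write $[v,V]_\varepsilon$ for the function equal to $v$ on $D$ and to $V_i(x_j,y)$ on $T_{ij}$. In the next lemma primes denote $y$-derivatives.

**Lemma 3.1.** *Let $b\ge0$ and $h$ be bounded and supported on another free port, and let $F,F_i$ be bounded. Suppose that*
$$
-(p_iV_i')'+4p_iV_i=p_iF_i,\qquad V_i(x,0)=v(x,0),\qquad V_i'(x,L_i)=0,
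$$
$$
v=R_D^b\Big(F,\ h+\sum_i\theta_iq_i\Big),\qquad q_i(x)=V_i'(x,0).
$$
*If $v(\cdot,0)$ and the $q_i$ are Lipschitz on $I$, then*
$$
\big\|R^b_{D_\varepsilon}([F,F_i]_\varepsilon,h)-[v,V]_\varepsilon\big\|_{L^\infty(D_\varepsilon)}\le C\varepsilon^{1/4}.
$$
*For fixed $D$, $p_i$ and $\theta_i$, the constant depends only on bounds for the data and for these Lipschitz norms.*

*Proof.* **Step 1 (Residual).** Let $\tilde v=v$ on $D$, and on $T_{ij}$ let
$$
\tilde v=V_i(x_j,y)+(1-y/\varepsilon)_+\big(v(x,0)-v(x_j,0)\big).
$$
Then $\tilde v\in H^1(D_\varepsilon)$ and $|\tilde v-[v,V]_\varepsilon|\le C\varepsilon$. Put $e=R^b_{D_\varepsilon}([F,F_i]_\varepsilon,h)-\tilde v$. Let $\Sigma$ be the union of $I\times(-\varepsilon,0)$ and of the parts of the $T_{ij}$ where $y<\varepsilon$ or $|y-\ell_i|<\varepsilon$. We claim that
$$
|\mathfrak a(e,\varphi)|\le C\int_\Sigma(|\nabla\varphi|+|\varphi|)\qquad\forall\varphi\in H^1(D_\varepsilon). \tag{3.1}
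$$
Use the equation for $v$, and integrate by parts in $y$ in each rectangle of each tooth. Three kinds of terms remain.

The first comes from the cut-off correction in $\tilde v$. This correction is supported in $\Sigma$ and is bounded together with its gradient, so the term satisfies (3.1).

The second comes from the step of a tooth of width $w\le\varepsilon$. Since $p_iV_i'$ is continuous, it equals $wV_i'(x_j,\ell_i^-)$ times a difference of two means of $\varphi$: one on the bottom of the upper rectangle, the other on the top of the lower one. By the rescaled $W^{1,1}$ trace and Poincaré inequalities, it is at most $C\int|\nabla\varphi|$, the integral being taken over $T_{ij}\cap\{|y-\ell_i|<w\}$.

The third is $\int_I m\,\varphi(\cdot,0)$, where
$$
m=\sum_{i,j}q_i(x_j)\mathbf 1_{\text{root of }T_{ij}}-\sum_i\theta_iq_i .
$$
The function $m$ is bounded, and its integral over each cell is $O(\varepsilon^2)$. Subtract from $\varphi$ its mean on the square of side $\varepsilon$ below the cell, and use the same two inequalities. The contribution of the cell is then at most $C\int(|\nabla\varphi|+|\varphi|)$ over that square. This proves (3.1).

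**Step 2 (Uniform bound).** The Sobolev inequality on vertical segments gives $\|\varphi\|_{L^2(\Sigma)}\le C\varepsilon^{1/2}\|\varphi\|_{H^1(D_\varepsilon)}$. The new rectangles have width at least $c\varepsilon^2$, so a horizontal rescaling gives $\|\varphi\|_{L^4(\Sigma)}\le C\varepsilon^{-1/2}\|\varphi\|_{H^1(D_\varepsilon)}$. By interpolation,
$$
\|\varphi\|_{L^{16/7}(\Sigma)}\le C\varepsilon^{1/4}\|\varphi\|_{H^1(D_\varepsilon)} .
$$
For $t\ge0$ let $A_t=\Sigma\cap\{e>t\}$. Testing (3.1) with $(e-t)_+$ gives
$$
\|(e-t)_+\|_{H^1(D_\varepsilon)}\le C|A_t|^{1/2}. \tag{3.2}
$$
Hence $(t'-t)|A_{t'}|^{7/16}\le C\varepsilon^{1/4}|A_t|^{1/2}$ for $t'>t$. Since $7/16<1/2$, Stampacchia's iteration [10, Chapter II, Lemma B.1] gives $|A_t|=0$ for $t=C\varepsilon^{1/4}$. By (3.2), $e\le t$ on all of $D_\varepsilon$. The same argument applies to $-e$. ∎

**Remark 3.2.** In all our applications $q_i(x)$ is a locally Lipschitz function of $(x,v(x,0))$. The Lipschitz hypothesis is then automatic. Indeed, $v$ is Hölder continuous, so its Neumann datum near the port is Hölder continuous, and therefore $v$ is $C^{1,\alpha}$ there.

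**Remark 3.3.** Suppose that all the $F_i$ equal a constant $F_\infty$. Let $e_i$ solve $(p_ie_i')'=4p_ie_i$ with $e_i(0)=1$ and $e_i'(L_i)=0$. Then $0<e_i\le1$, and
$$
\kappa_i:=-e_i'(0)=4\int p_ie_i\le20\max p_i .
$$
The hypotheses of Lemma 3.1 hold with
$$
c=\sum_i\theta_i\kappa_i,\qquad v=R_D^{b+c}\big(F,h+\tfrac14cF_\infty\big),\qquad V_i=\tfrac14F_\infty+\big(v(x,0)-\tfrac14F_\infty\big)e_i .
$$

### 3.3. Model teeth and their responses

**Definition 3.4.** A *model tooth* over a compact interval $J$ is a profile $p$ together with a smooth map $J\ni r\mapsto U(r,\cdot)\in C([0,L])$ such that
$$
(pU_y)_y+pf(U)=0,\qquad U(r,0)=r,\qquad U_y(r,L)=0,\qquad U_r>0\ \text{ on }J\times[0,L].
$$
Its *response* is $G(r)=U_y(r,0)$.

**Lemma 3.5.** *For some $c_0>0$ and all small $r_0>0$, there are the following model teeth over $[-r_0,r_0]$.*

*(i) Two teeth $U^\pm$ with $p\equiv1$ and $L=\pi$, such that $U^-(r,\cdot)=-U^+(-r,\cdot)$, $|U^\pm|\le1$ and $U^+(r,\pi)\ge c_0$. The response $G^+$ of $U^+$ satisfies $G^+(0)>0$.*

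*(ii) Three teeth with responses $H_1,H_2,H_3$ such that, for each $r$, every vector of $\mathbb R^2$ is a nonnegative combination of the vectors $(H_i(r),H_i'(r))$.*

*Proof.* (i) For $r=0$, a small multiple of $\sin(y/2)$ is a subsolution and $1$ is a supersolution. This gives a solution $U>0$ on $(0,\pi]$, with $U'(0)>0$. Since $-U''-f'(U)U=2U^3>0$, the linearized operator has positive principal eigenvalue. The implicit function theorem gives the branch $U^+$. The maximum principle gives $U^+_r>0$ and $|U^+|\le1$.

(ii) For $p\equiv1$ and $L=1$, the branch through $U=0$ has $U_r(0,y)=\cos(1-y)/\cos1$. Thus $(H_1(0),H_1'(0))=(0,\tan1)$.

Next take $\ell=1$, $L=2$ and $\beta$ large. On the upper part we use the branch through the constant $1$. Its response $G_*$ satisfies $G_*(1)=0$ and $G_*'(1)<0$. The condition at the step is
$$
G_*(U(1))=\beta^{-1}U_y(1^-).
$$
For $\beta^{-1}=0$ it becomes $U(1)=1$. Since $f'\le1$, the Dirichlet problem on $(0,1)$ with values $0$ and $1$ has a unique solution, which is nondegenerate and has $U'(0)>0$. The linearized solution with boundary values $1$ and $0$ lies below $\sin(1-y)/\sin1$, so its slope at $0$ is negative.

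For a fixed large $\beta$, the implicit function theorem now gives a branch with $H_2(0)>0$ and $H_2'(0)<0$. We have $U_r>0$ by the maximum principle, because $f'\le1<\pi^2/4$ and $G_*'<0$. The odd reflection of this branch has response $H_3(r)=-H_2(-r)$. The three vectors positively span $\mathbb R^2$ at $r=0$, and hence for $r$ near $0$. ∎

The next proposition is the central tool of the paper.

**Proposition 3.6.** *There are an interval $J=[r_1-\eta,r_1+\eta]\subset(-r_0,r_0)$ and constants $P,C_0$ with the following property. Every $\varphi\in C^\infty(J)$ is a limit in $C^2(J)$ of finite sums $\sum\theta_iG_i$, where the $G_i$ are responses of model teeth over $J$ with $p_i\le P$, and*
$$
\theta_i\ge0,\qquad\sum\theta_i\le C_0\|\varphi\|_{C^2(J)} .
$$

*Proof.* Let $P\ge1$ bound the profiles of Lemma 3.5.

**Step 1 (Teeth near a cusp).** We place the tooth $U^+$, with small relative width $\beta$, on top of a rectangle of height $\ell$ close to $\pi/2$. If $v$ is the value at the step, the solution below the step is $V(\ell-y)$, where
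$$
V''+f(V)=0,\qquad V(0)=v,\qquad V'(0)=-\beta G^+(v).
$$
Let $X(v,\beta,\ell)=V(\ell)$ and $Y(v,\beta,\ell)=-V'(\ell)$ be the value and the flux at the root. They are smooth near $(0,0,\pi/2)$, also for $\beta\le0$.

For $\beta=0$ we have $V=v\cos t+v^3\int_0^t\sin(t-t')\cos^3t'\,dt'+O(v^5)$. Therefore, at $(0,0,\pi/2)$,
$$
X=X_\ell=X_v=X_{vv}=0,\quad X_{vvv}>0,\quad X_{v\ell}=-1,\quad Y_v=1,\quad X_\beta=-G^+(0)<0 .
$$
By the implicit function theorem, the equations $X_v=X_{vv}=0$ define a smooth curve $(v,\ell)=(v_*(\beta),\ell_*(\beta))$ through $(0,\pi/2)$. Set
$$
\tilde X(v,\beta,\tau)=X(v,\beta,\ell_*(\beta)-\tau),\qquad a(\beta)=\tilde X(v_*(\beta),\beta,0),
$$
and define $\tilde Y$ in the same way as $\tilde X$.

Near the origin we have $\tilde X_\beta<0$, $\tilde Y_v>0$ and $a'<0$, with $a(0)=0$. The function $\tilde X_v(\cdot,\beta,0)$ is strictly convex, with minimum $0$ at $v_*(\beta)$, and $\tilde X_{v\tau}>0$. So $\tilde X_v>0$ for $\tau>0$. Also, the equation $\tilde X=r$ can be solved as $\beta=\mathfrak b(v,r,\tau)$, with $\mathfrak b$ smooth.

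Fix a small $v_0>0$. Then take $r_0,\beta_0,\tau_0$ so small that
$$
\pm\tilde X(\pm v_0,\beta,\tau)>r_0\qquad\text{for }0\le\beta\le\beta_0,\ \ 0\le\tau\le\tau_0. \tag{3.3}
$$
For $\beta,\tau>0$ in this range, inverting $v\mapsto\tilde X$ gives a model tooth over $[-r_0,r_0]$. To check that $U_r>0$, note that $V_v$ is $C^1$-close to $\cos t$. It is therefore positive on $[0,\pi/4]$ and decreasing afterwards, and it is positive at $t=\ell$.

Call the response of this tooth $G_{\beta,\tau}$. It is bounded, it converges pointwise as $\tau\to0$, and $G'_{\beta,\tau}=\tilde Y_v/\tilde X_v$.

**Step 2 (Superposition).** Let $\mu\in C_c^\infty(0,\beta_0)$. At fixed $r$, we change the integration variable from $\beta$ to $v$ and get
$$
\frac d{dr}\int\mu(\beta)G_{\beta,\tau}(r)\,d\beta=\int_{-v_0}^{v_0}\mu(\mathfrak b)\,\frac{\tilde Y_v}{|\tilde X_\beta|}(v,\mathfrak b,\tau)\,dv . \tag{3.4}
$$
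By (3.3) the integrand vanishes near $\pm v_0$. The right-hand side is smooth in $(r,\tau)$ up to $\tau=0$. Hence $\int\mu G_{\beta,\tau}\,d\beta$ converges in $C^\infty([-r_0,r_0])$ as $\tau\to0$.

Fix $r_1\in a((0,\beta_0))\cap(-r_0,0)$. Fix a nonnegative $\chi\in C_c^\infty(a((0,\beta_0)))$ with $\chi(r_1)>0$. For smooth $w$, let $G[w]$ be the above limit for $\mu=(\chi w)\circ a$. It is linear in $w$, and $\|G[w]\|_\infty\le C\|w\|_\infty$.

For $r$ near $r_1$, consider the function $v\mapsto r-a(\mathfrak b(v,r,0))$. Its derivative is $a'\tilde X_v/\tilde X_\beta\ge0$, which vanishes only at $v=v_*(a^{-1}(r))$. At this point the function has a zero of order exactly three. Its cube root $z$ is thus a smooth coordinate, depending smoothly on $r$. Formula (3.4) becomes
$$
G[w]'(r)=\int w(r-z^3)\,k(z,r)\,dz,
$$
where $k$ is smooth, compactly supported in $z$, and $k(0,r_1)>0$.

By Lemma A.1 there is a compact neighbourhood $J_1$ of $r_1$ with this property: for every smooth $2\pi$-periodic $\psi$ there is a smooth $w$ such that
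$$
G[w]'=\psi\ \text{ on }J_1,\qquad\|w\|_\infty\le C\|\psi\|_{H^1}. \tag{3.5}
$$

**Step 3 (Positivity of the weights).** For an interval $J\subset J_1$, let $\mathcal C_M$ be the closure in $C^2(J)$ of the sums in the statement with $\sum\theta_i\le M$. This set is convex. Taking Riemann sums at fixed $\tau$ and then letting $\tau\to0$, we see that $G[w]\in\mathcal C_C$ whenever $0\le w\le2$.

By Lemma 3.5(ii) there are $\alpha_i^\pm\ge0$ such that the functions
$$
H_\pm=G[1]+\sum_i\alpha_i^\pm H_i
$$
satisfy $H_\pm(r_1)=\pm2$ and $H_\pm'(r_1)=0$. Let $\zeta\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$. The functions $H'_\pm(r)\,\zeta((r-r_1)/\eta)$ have $H^1$ norm $O(\eta^{1/2})$. Let $w_\pm$ be the corresponding solutions of (3.5).

On $J=[r_1-\eta,r_1+\eta]$, the function $H_\pm-G[w_\pm]$ is a constant $c_\pm$. We fix $\eta$ so small that $\|w_\pm\|_\infty\le1/2$ and $\pm c_\pm\ge1$.

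Now let $\|\varphi\|_{C^2(J)}$ be less than a small fixed constant. Extend $\varphi'$ to a smooth periodic function with comparable $C^1$ norm [18], and apply (3.5). We obtain $w$ with $\|w\|_\infty\le1/2$ and $G[w]=\varphi+c$ on $J$, where $c$ is a constant with $|c|\le1$. Then
$$
\varphi+c+c_\pm=G[1-w_\pm+w]+\sum_i\alpha_i^\pm H_i\in\mathcal C_C .
$$
Since $c_-\le-c\le c_+$, convexity gives $\varphi\in\mathcal C_C$. The general case follows by homogeneity. ∎

## 4. Derivation of the results

### 4.1. Families with a small defect

Put $r(s)=r_1+\eta s/4$ for $s\in S$.

**Definition 4.1.** Let $D$ be a comb with teeth only above $I_1,\dots,I_{k-1}$. A *$k$-family* on $D$ is a smooth map $S\ni s\mapsto u_s\in C(\overline D)\cap H^1(D)$ such that
$$
\partial_su_s>0\ \text{ on }\overline D,\qquad\|u_s-r(s)\|_{C^2(S;C(\overline B))}<\eta/8, \tag{4.1}
$$
$$
u_s=R_D\big(g(u_s)+d(s)\mathbf 1_{B_0},\ b_kh_s\big), \tag{4.2}
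$$
for some $h\in C^\infty(S;C(\overline I_k))$. Its *defect* is $\|h\|_{C^2(S;C(\overline I_k))}$.

Thus $-\Delta u_s=f(u_s)+d(s)\mathbf 1_{B_0}$ in $D$, with flux $b_kh_s$ through $\Gamma_k$. The source term vanishes for $|s|\le1$, and for $|s|>1$ it will provide barriers. By (4.1), $u_s(\overline B)\subset\operatorname{int}J$. Testing (4.2) with $(\pm u_s-1)_+$, which vanishes on $B$, we find $|u_s|\le1$.

**Lemma 4.2.** *For small $\rho$, the square $B$ carries a $1$-family with defect $O(\rho)$.*

*Proof.* After rescaling to the unit square, consider
$$
-\Delta u=\rho^2\big(f(u)+d(s)\mathbf 1_{B_0}\big),\qquad\partial_nu=b_1(r(s)-u).
$$
The Robin Laplacian is invertible, and $u=r(s)$ is the solution for $\rho=0$. The implicit function theorem gives solutions $u_s=r(s)+O(\rho^2)$ in $C^2(S;C)$, smooth in $s$. In the original variables, (4.2) holds with $h_s=\rho^{-1}(r(s)-u_s)$. ∎

### 4.2. Adding a group of teeth

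**Proposition 4.3.** *There is $C_*$, independent of $\rho$ and $k$, with the following property. Let $D$ carry a $k$-family $u$ with defect less than $\delta\le1/(2C_*)$. Let $\delta'>0$, and let $\mathcal F$ be a finite set of bounded functions on $\mathbb R^2$, each equal to a constant $F_\infty$ on $I_k\times(0,\infty)$. Then, by adding teeth above $I_k$, we obtain a comb $D'$ with a $(k+1)$-family $u'$ such that:*

*(i) the defect of $u'$ and the norm $\|u'-u\|_{C^2(S;C(\overline D))}$ are less than $\delta'$;*

*(ii) among the new teeth there are rectangles $Z_k^\pm$ of height $\pi$, with $\pm u'_s\ge c_0/2$ on their top sides;*

*(iii) there is a function $c$ on $\Gamma_k$, with $0\le c\le20C_*\delta$, such that*
$$
\big\|R_{D'}F-R_D^c(F,\tfrac14cF_\infty)\big\|_{L^\infty(D)}<\delta'\qquad\forall F\in\mathcal F .
$$

*Proof.* We write $b=b_{k+1}$.

**Step 1 (Choice of the teeth).** Define $N_0$ by $N_0(x,u_s(x,0))=b_k(x)h_s(x)$. By (4.1), the maps $s\mapsto u_s(x,0)$ and their inverses are uniformly bounded in $C^2$. Using Seeley's extension operator [18], we extend $N_0(x,\cdot)$ to a smooth function on $J$. It depends continuously on $x$, has compact support in $x\in I_k$, and satisfies $\|N_0(x,\cdot)\|_{C^2(J)}\le C\delta$.

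We use a smooth partition of unity in $x$ and apply Proposition 3.6. In this way $N_0$ is approximated in $C(\overline I_k;C^2(J))$, as closely as we wish, by
$$
N(x,r)=\sum_i\theta_i(x)G_i(r),\qquad 0\le\theta_i\in C_c^\infty(I_k),\qquad P\sum_i\theta_i\le C_*\delta\le\tfrac12 .
$$
Here $G_i$ is the response of a model tooth $(p_i,U_i)$ with $p_i\le P$. We include the two teeth $U^\pm$, with very small nonzero densities.

**Step 2 (The homogenized problem).** We solve in $C(\overline D)$ the equation
$$
v=R_D^b\big(g(v)+d(s)\mathbf 1_{B_0},\ N(\cdot,v)+bu_s\big). \tag{4.3}
$$
For $N=N_0$ it is solved by $v=u_s$. By (A), its linearization there is a compact perturbation of the identity.

The linearization is also injective. Let $\varphi$ be in its kernel, and let $\psi=\partial_su_s>0$. Test the equation for $\varphi$ with $\varphi$, and the $s$-derivative of (4.2) with $\varphi^2/\psi$. Subtracting, we get
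$$
\int_D\psi^2|\nabla(\varphi/\psi)|^2+d'(s)\int_{B_0}\frac{\varphi^2}\psi+\int_{\Gamma_{k+1}}b\varphi^2=0,
$$
so $\varphi=0$.

The map $(N,v)\mapsto N(\cdot,v)$ is of class $C^2$ on $C(\overline I_k;C^2(J))\times C(\overline I_k;\operatorname{int}J)$. By the implicit function theorem and the compactness of $S$, equation (4.3) has solutions $v_s$ with
$$
v\to u\ \text{ in }C^2(S;C(\overline D))\qquad\text{as }N\to N_0 .
$$
They are smooth in $s$, because $N$ is smooth in $r$. We now fix $N$ so that this distance is less than $\delta'/2$ and $v$ satisfies (4.1).

**Step 3 (The problem on the comb).** Let $D_\varepsilon$ be the comb of Section 3.2 for these profiles and densities. Set
$$
V_{i,s}(x,y)=U_i(v_s(x,0),y),\qquad v_s^\varepsilon=[v_s,V_s]_\varepsilon,\qquad\psi_s^\varepsilon=\partial_sv_s^\varepsilon .
$$
The functions $\psi^\varepsilon_s$ lie between two positive constants independent of $s$ and $\varepsilon$. On $L^\infty(D_\varepsilon)$ consider the map
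$$
\Phi_s(w)=R^b_{D_\varepsilon}\big(g(w)+d(s)\mathbf 1_{B_0},\ bu_s\big).
$$
Apply Lemma 3.1 to $(v_s,V_s)$ and to its $s$-derivative. Uniformly in $s$ and in the $L^\infty$ norm,
$$
\Phi_s(v^\varepsilon_s)=v^\varepsilon_s+o(1),\qquad\psi^\varepsilon_s=D\Phi_s(v^\varepsilon_s)\psi^\varepsilon_s+R^b_{D_\varepsilon}\big(d'(s)\mathbf 1_{B_0},\,b\,\partial_su_s\big)+o(1).
$$
By Remark 3.3 and (A), $R^b_{D_\varepsilon}(0,b)$ has a positive lower bound for small $\varepsilon$. Therefore
$$
D\Phi_s(v^\varepsilon_s)\psi_s^\varepsilon\le(1-2\sigma)\psi_s^\varepsilon
$$
with $\sigma>0$ independent of $s$ and $\varepsilon$.

The operators $D\Phi_s(w)$ are positive, and $g''$ is bounded. Hence $\Phi_s$ is a $(1-\sigma)$-contraction, for the norm $\|\cdot/\psi_s^\varepsilon\|_\infty$, on a ball of fixed radius around $v_s^\varepsilon$. For small $\varepsilon$ it has a unique fixed point there, and this fixed point is $u'_s=v_s^\varepsilon+o(1)$.

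The inverses of $I-D\Phi_s(u_s')$ are uniformly bounded. So $u'_s$ is smooth in $s$, and its $s$-derivatives up to order three are bounded uniformly in $\varepsilon$. By interpolation,
$$
\|u'-v^\varepsilon\|_{C^2(S;L^\infty(D_\varepsilon))}\to0 .
$$
Thus, for small $\varepsilon$, $u'$ is a $(k+1)$-family on $D'=D_\varepsilon$, with $h'_s=u_s-u'_s$ on $\Gamma_{k+1}$, and (i) holds. Property (ii) follows from Lemma 3.5(i). Property (iii) follows from Lemma 3.1 and Remark 3.3 with $b=h=0$. ∎

### 4.3. The limit domain

Fix $\rho$ so that the family $u^0$ of Lemma 4.2, on $\Omega_0=B$, has defect less than $\delta_0=1/(2C_*)$. We need some constants that depend only on $\rho$. First, let
$$
4\gamma=\min_{\overline B}R_B^{10\cdot\mathbf 1_{\Gamma_1}}\mathbf 1_{B_0}>0,\qquad\gamma'=\gamma\min\{1,d(3/2)\}.
$$
Second, there is $C_k$ such that $R_D(0,\mathbf 1_{\Gamma_k})\le C_k$ for every comb $D$ in which $\Gamma_k$ is free. To see this, take a smooth function $\zeta$ on $\overline B$ that vanishes near the other ports and has $\partial_n\zeta\ge\mathbf 1_{\Gamma_k}$. Extend it by zero to $D$. Then $R_D(0,\mathbf 1_{\Gamma_k})\le\zeta+\frac14\|\Delta\zeta-4\zeta\|_\infty$.

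We apply Proposition 4.3 for $k=1,2,\dots$, with $\delta=\delta_{k-1}$ and $\delta'=\delta_k$. This gives combs $\Omega_k$ and $(k+1)$-families $u^k$. At the first step we take $\mathcal F=\{\mathbf 1_{B_0}\}$. At the later steps we take $\mathcal F=\{\mathbf 1_{B_0},g(V_+),g(V_-)\}$, where
$$
V_\pm=u^1_{\pm3/2}\ \text{ on }\Omega_1,\qquad V_\pm=\pm1\ \text{ elsewhere}.
$$
Writing $m_j=\min_{S\times\overline\Omega_j}\partial_su^j$, we choose $\delta_k\le\delta_0$ so that
$$
\delta_k\le2^{-k-1}\min\{c_0/2,\gamma',m_0,\dots,m_{k-1}\},\qquad40\,C_*C_{k+1}\delta_k\le2^{-k-1}\gamma' . \tag{4.4}
$$
Our domain is $\Omega=\bigcup_k\Omega_k$.

By (4.4), for every $j$ the sequence $u^k$ converges in $C^1(S;C(\overline\Omega_j))$. The limit $u_s$ satisfies $\partial_su_s\ge m_j/2$ on $\overline\Omega_j$. Moreover,
$$
u_1\le u^1_{3/2}\le u_{7/4},\qquad u_{-7/4}\le u^1_{-3/2}\le u_{-1}\qquad\text{on }\Omega_1, \tag{4.5}
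$$
and $\pm u_s>0$ on the top side of $Z_k^\pm$.

We have $|u_s^k|\le1$, and testing (4.2) with $u_s^k$ bounds its $H^1$ norm. So the gradients, extended by zero, converge weakly in $L^2(\Omega)$. The defects tend to zero, and we obtain
$$
u_s=R_\Omega\big(g(u_s)+d(s)\mathbf 1_{B_0}\big),\qquad|u_s|\le1,\qquad u_s(\overline B)\subset J. \tag{4.6}
$$
In particular, $u_s$ is an equilibrium for $|s|\le1$.

In the same way, $R_{\Omega_k}F$ converges weakly to $R_\Omega F$. Let us estimate the change at a step $k\ge2$, for $F\in\mathcal F$. Since $|F|\le4$, the function $v=R^c_D(F,\frac14cF_\infty)$ satisfies $|v|\le1$, and
$$
v-R_DF=R_D\big(0,\,c(\tfrac14F_\infty-v)\big).
$$
By Proposition 4.3(iii), the change on $B$ is at most $\delta_k+40C_*C_k\delta_{k-1}$. Summing over $k$,
$$
|R_\Omega F-R_{\Omega_1}F|\le\gamma'\quad\text{on }B,\qquad F\in\{\mathbf 1_{B_0},g(V_\pm)\}. \tag{4.7}
$$
At the first step we have $c\le10$. Therefore
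$$
R_{\Omega_1}\mathbf 1_{B_0}\ge3\gamma,\qquad R_\Omega\mathbf 1_{B_0}\ge2\gamma\qquad\text{on }B. \tag{4.8}
$$

### 4.4. Barriers and sliding

We first confine the values in the base, whatever the state of the teeth above $I_k$, $k\ge2$. Let $W_\pm=R_\Omega\,g(V_\pm)$.

**Lemma 4.4.** *The function $W_+$ is a stationary supersolution of (2.1), and $W_-$ is a stationary subsolution. They satisfy*
$$
-1\le W_-\le u_{-1}\le u_1\le W_+\le1\ \text{ in }\Omega,\qquad u_{-7/4}\le W_-\le W_+\le u_{7/4}\ \text{ in }B .
$$
*For $k\ge2$, we have $W_+\ge U^+(-r_0,\cdot)$ on $Z_k^-$ and $W_-\le U^-(r_0,\cdot)$ on $Z_k^+$.*

*Proof.* We treat $W_+$. Since $g(V_+)\le4$, we have $W_+\le1$.

Equation (4.2) for $u^1_{3/2}$ contains the flux $b_2h_{3/2}$, whose contribution is at most $C_2\delta_1$. We may assume $C_*\ge1$, and then $C_2\delta_1\le\gamma'$ by (4.4). Together with (4.7) and (4.8), this gives on $B$
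$$
W_+\le R_{\Omega_1}g(V_+)+\gamma'\le u^1_{3/2}-3\gamma\,d(3/2)+2\gamma'\le u^1_{3/2}.
$$
In each tooth of $\Omega_1$, the difference $W_+-u^1_{3/2}$ is annihilated by $-\Delta+4$ and is nonpositive at the root. So it is nonpositive in the tooth. Hence $W_+\le V_+$ in $\Omega$, and
$$
(-\Delta+4)W_+=g(V_+)\ge g(W_+).
$$
By (4.5) we have $W_+\le u_{7/4}$ on $B$. We also have $u_1\le V_+$, so $u_1=R_\Omega g(u_1)\le W_+$.

Finally, on $Z_k^-$ we have $(-\Delta+4)W_+=4\ge g(U^+)$, and $W_+\ge-r_0$ on $B$. The last assertion follows from the maximum principle. ∎

**Lemma 4.5.** *Let $w$ be an equilibrium with $|w|\le1$ that is not one of the $u_s$, $|s|\le1$. If $w\ge u_{-2}$, then $w\ge u_1$. If $w\le u_2$, then $w\le u_{-1}$.*

*Proof.* We prove the first statement. Let $s_*$ be the largest $s\in[-2,1]$ with $u_s\le w$, and suppose that $s_*<1$. The function $z=w-u_{s_*}\ge0$ is not identically zero, because $u_s$ is not an equilibrium for $s<-1$.

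Since $g'\ge1$ and $d(s_*)\le0$, equation (4.6) gives $z\ge R_\Omega z$. By the interior strong maximum principle, $z\ge c>0$ on $B_0$. Using the same inequality again, with (4.8),
$$
z\ge cR_\Omega\mathbf 1_{B_0}\ge2c\gamma\qquad\text{on }B .
$$
Hence there is $s'\in(s_*,1]$ with $w-u_{s'}\ge c\gamma$ on $B$.

Let $T$ be any tooth, and let $s_T$ be the largest $s\in[s_*,s']$ with $u_s\le w$ on $T$. By (B) and (C), $w-u_{s_T}>0$ on $\overline T$. Since $s\mapsto u_s$ is continuous into $C(\overline T)$, it follows that $s_T=s'$. So $u_{s'}\le w$ in $\Omega$, which contradicts the choice of $s_*$. ∎

### 4.5. The nonconvergent solution

From now on all initial data lie between $W_-$ and $W_+$. By Lemma 4.4 the solutions stay between these barriers, so that
$$
u_{-7/4}\le u(t)\le u_{7/4}\qquad\text{on }B,\ \text{ for all }t\ge0. \tag{4.9}
$$
We say that a tooth $T$ is *settled* at a time $t\ge1$ if $u_{-2}<u(t)<u_2$ on $\overline T$.

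In that case $u_{-s}\le u(t)\le u_s$ on $T$ for some $s\in[7/4,2)$. By (4.9) and the comparison principle in $T$, these inequalities persist. Hence a settled tooth remains settled. For the same reason, a tooth on which the initial datum equals $u_{s_0}$ is settled for all $t\ge1$.

We call a datum *regular* if it equals $u_{s_0}$ outside finitely many teeth and every tooth is eventually settled. Let $M(u)$ denote the mean of $u$ over $B$.

**Lemma 4.6.** *Let $\phi$ be a regular datum, and let $t_0,\epsilon>0$. For every large $k$ there is a regular datum, differing from $\phi$ only on $Z_k^-$, whose solution satisfies $M(u(t))>M(u_1)-\epsilon$ at some $t>t_0$. The same holds with $Z_k^+$ and the inequality $M(u(t))<M(u_{-1})+\epsilon$.*

*Proof.* We prove the first statement. Let $Z=Z_k^-$, with $k\ge2$ so large that $\phi=u_{s_0}$ on $Z$. For $\lambda\in[0,1]$, let $u^\lambda$ be the solution with datum
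$$
\phi^\lambda=\phi+\lambda(W_+-\phi)\mathbf 1_Z .
$$
The finitely many teeth on which $\phi\ne u_{s_0}$ are settled for $u^0$ at some common time. Since $|Z_k^-|\to0$, property (B) shows that, for large $k$, they are settled at that time for every $\lambda$. So every tooth other than $Z$ is eventually settled for every $\lambda$. On $Z$ we always have $u^\lambda\ge u_{-7/4}$.

Let $\Lambda$ be the set of those $\lambda$ for which $Z$ is eventually settled. By (B) it is open in $[0,1]$, and it contains $0$. It does not contain $1$. Indeed, Lemma 4.4, (4.9) and comparison in $Z$ give $u^1(t)\ge U^+(-r_0,\cdot)$ on $Z$ for all $t$. On the top side of $Z$ this function is positive, whereas $u_2$ is negative.

Let $\lambda_*$ be the smallest element of $[0,1]\setminus\Lambda$, and let $w\in\omega(\phi^{\lambda_*})$. Then $w\ge u_{-2}$ in $\Omega$. Since $Z$ is never settled, (B) gives $\max_{\overline Z}(w-u_2)\ge0$. So $w$ is not one of the $u_s$ with $|s|\le1$, and Lemma 4.5 gives $w\ge u_1$.

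Consequently $M(u^{\lambda_*}(t))>M(u_1)-\epsilon$ at some $t>t_0$. The same inequality holds for $\lambda$ slightly less than $\lambda_*$, and then $\phi^\lambda$ is regular. ∎

*Proof of Theorem 2.1.* The equilibria $u_s$ are given by (4.6). They are strictly increasing in $s$, and they are continuous in $L^2$ by dominated convergence.

(i) For $s\ne s'$ in $[-1,1]$, the function $z=|u_{s'}-u_s|>0$ solves $-\Delta z=cz$, where $c$ is the difference quotient of $f$. Let $\varphi\in H^1\cap L^\infty$. Testing with $\varphi^2/(z+\tau)$ and letting $\tau\to0$, we obtain $\int|\nabla\varphi|^2\ge\int c\varphi^2$. We conclude by letting $s'\to s$ and using density.

(ii) Start with $\phi_0=u_{s_0}$. At step $n$ we apply Lemma 4.6 with $t_0=n$ and tolerance $1/n$, alternating its two statements. This gives a regular datum $\phi_n$ and a time $t_n>n$.

Two conditions hold for $\phi_n$. The first is the inequality for $M(u(t_n))$. The second is that all the teeth modified so far are settled at a certain fixed time. By (B), both conditions hold for all data in a closed $L^2$ ball around $\phi_n$. At each step we use a new tooth, so small that these balls can be chosen nested and that the modified teeth have total measure less than $\epsilon$.

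The limit $u^{\rm in}=\lim\phi_n$ lies in all the balls. For its solution every tooth is eventually settled, and
$$
\limsup_{t\to\infty}M(u(t))\ge M(u_1),\qquad\liminf_{t\to\infty}M(u(t))\le M(u_{-1}). \tag{4.10}
$$
Every $w\in\omega(u^{\rm in})$ therefore satisfies $u_{-2}\le w\le u_2$. The inequalities $w\ge u_1$ and $w\le u_{-1}$ cannot both hold, so Lemma 4.5 shows that $w=u_s$ for some $|s|\le1$.

Since $M(u_s)$ is strictly increasing, (4.10) shows that $\omega(u^{\rm in})$ contains $u_1$ and $u_{-1}$. Being connected, it is the whole arc. ∎

## Appendix A. An integral equation

**Lemma A.1.** *Let $k(z,r)$ be real and smooth for $z\in\mathbb R$ and $r$ near $r_1$. Assume that it vanishes for large $|z|$ and that $k(0,r_1)>0$. Set*
$$
\mathcal Tw(r)=\int w(r-z^3)k(z,r)\,dz .
$$
*There are a compact neighbourhood $J_1$ of $r_1$ and a constant $C$ with the following property. For every smooth $2\pi$-periodic $\psi$ there is a smooth periodic $w$ with $\mathcal Tw=\psi$ on $J_1$ and $\|w\|_\infty\le C\|\psi\|_{H^1}$.*

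*Proof.* **Step 1 (Parametrix).** Changing $k$ away from $r_1$, we may assume that it is $2\pi$-periodic in $r$ and that $k(0,\cdot)>0$. Let $e_n=e^{inr}$. For $t\ge0$, let $\mathcal A^t$ be the space with norm $\sum(1+|n|)^t|\hat w(n)|$.

The stationary phase formula for a cubic critical point [20, Chapter VIII, §1.3] gives
$$
\int e^{-inz^3}k(z,r)\,dz=\alpha\,k(0,r)|n|^{-1/3}+O(|n|^{-2/3}),\qquad\alpha=\int_{\mathbb R}\cos z^3\,dz>0,
$$
and the same holds for each $r$-derivative. Define $\mathcal Ee_n=\alpha^{-1}|n|^{1/3}e_n$. Then
$$
\mathcal T\mathcal E=k(0,\cdot)(I+\mathcal K),\qquad\mathcal Ke_n=\varrho_ne_n,\qquad\|\varrho_n\|_{C^j}\le C_j(1+|n|)^{-1/3}\ \text{ for all }j .
$$
Hence $\mathcal K$ maps $\mathcal A^t$ boundedly into $\mathcal A^{t+1/3}$. In particular it is compact on $\mathcal A^0$.

**Step 2 (Local solvability).** The range of $I+\mathcal K$ in $\mathcal A^0$ is closed, and its annihilator $\mathcal N$ is a finite-dimensional space of distributions. Every $\nu\in\mathcal N$ satisfies $\nu(e_n)=-\nu(\mathcal Ke_n)\to0$. So no nonzero element of $\mathcal N$ is supported at the point $r_1$. Since $\mathcal N$ has finite dimension, no nonzero element is supported in a sufficiently small compact neighbourhood $J_1$ of $r_1$.

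The range therefore has a complement spanned by finitely many smooth functions $\psi_l$ that vanish on $J_1$. We can then solve
$$
(I+\mathcal K)\tilde w=\frac{\psi}{k(0,\cdot)}+\sum_lc_l\psi_l,\qquad\|\tilde w\|_{\mathcal A^0}+\sum_l|c_l|\le C\|\psi\|_{\mathcal A^0}.
$$
By the smoothing property of $\mathcal K$, the function $\tilde w$ is smooth and
$$
\|\tilde w\|_{\mathcal A^{1/3}}\le C\|\psi\|_{\mathcal A^{1/3}}\le C\|\psi\|_{H^1}.
$$
We take $w=\operatorname{Re}\mathcal E\tilde w$. ∎
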